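\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\Z}{{\bf Z}}
\newcommand{\vac}{{\bf 1}}
\newtheorem{thm}{Theorem}

\begin{document}
\title{Quantum Galois theory for finite groups\\ by interpolation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

Dong and Mason \cite{DM1} proposed that the fundamental theorem of
Galois theory should hold for a simple vertex operator algebra (VOA)
with a finite group of automorphisms, and Hanaki, Miyamoto and Tambara
\cite{HMT} proved that it does. In this note we give a short proof
directly from the axioms of a VOA, for which we refer to \cite{B},
\cite{FLM}, \cite{LL}.

In what follows, $V$ is a simple VOA over the complex numbers, with
vacuum $\vac$ and vertex operators $Y(v,z)=\sum_{n\in\Z}v_nz^{-n-1}$.
As in \cite{DM1}, simple means that $V\neq 0$ and that $0$ and $V$ are
the only subspaces stable under all the operators $v_n$. We fix a
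finite group $G$ of automorphisms of $V$, acting faithfully, with
identity element $e$. Thus $g(u_nv)=(gu)_n(gv)$ for $g\in G$. For a
subgroup $H$, the fixed points form a sub VOA $V^H$ containing $V^G$.

The correspondence $H\mapsto V^H$ was shown to be bijective for abelian
and dihedral groups in \cite{DM1}, and for nilpotent groups in
\cite{DM2}. The general proof in \cite{HMT} starts from the duality
theorem of Dong, Li and Mason \cite{DLM}, which decomposes $V$ under the
joint action of $G$ and $V^G$. It then uses a linear independence lemma
for vertex operators \cite[Lemma 3.1]{DM1} to turn an intermediate sub
VOA into an algebra of complex functions on $G$. Injectivity is a
separate result of \cite{DM1}, which depends on Burnside's theorem on
tensor powers of a faithful character. The same plan is followed in
\cite{DM3} for compact Lie groups, and by Dong, Ren and Yang \cite{DRY}
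for simple vertex algebras of countable dimension, where the duality is
derived from Jacobson's density theorem. There is also a categorical
correspondence, see \cite[\S 3]{DNRX}, which requires a modular tensor
category.

Here is the result to be proved.

\begin{thm}[Hanaki--Miyamoto--Tambara]
For every simple VOA $V$ and every finite group $G$ acting faithfully on
$V$ by automorphisms, $H\mapsto V^H$ maps the set of subgroups of $G$
bijectively onto the set of sub VOAs $W$ with $V^G\subseteq W\subseteq V$.
\end{thm}

Our proof does not decompose $V$, and it uses none of the results just
mentioned. Injectivity and surjectivity will both be read off from one
interpolation formula, Theorem 3 below.

The only tool is the Jacobi identity, written in components. For
elements $x,a,b$ of a vertex algebra and $l,m,n\in\Z$, it says that
\begin{equation}\label{jac}
\begin{split}
\sum_{i\geq 0}(-1)^i\binom{l}{i}x_{l+m-i}\,a_{n+i}\,b
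={}&\sum_{i\geq 0}\binom{m}{i}(x_{l+i}\,a)_{m+n-i}\,b\\
&+\sum_{i\geq 0}(-1)^{l+i}\binom{l}{i}a_{l+n-i}\,x_{m+i}\,b.
\end{split}
\end{equation}
The sums are finite, because $u_kv=0$ for given $u,v$ and large $k$.
We need the following standard consequence.

\begin{thm}
Let $A$ and $B$ be subalgebras of a vertex algebra, and let $P$ be the
span of all $a_nb$ with $a\in A$, $b\in B$ and $n\in\Z$. Then
$x_pP\subseteq P$ for all $x\in A\cup B$ and $p\in\Z$.
\end{thm}

{\it Proof.}
Fix $x\in A\cup B$, $a\in A$ and $b\in B$. We show, by descending
induction on $n$, that $x_pa_nb\in P$ for all $p$. For large $n$ this
holds because $a_nb=0$. Given $n$ and $p$, we apply (\ref{jac}) with
$l+m=p$.

If $x\in A$, take $m$ so large that $x_{m+i}b=0$ for all $i\geq 0$. The
second sum on the right vanishes, and the first lies in $P$ since
$x_{l+i}a\in A$. If $x\in B$, take instead $l$ so large that
$x_{l+i}a=0$ for all $i\geq 0$. The first sum on the right vanishes, and
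the second lies in $P$ since $x_{m+i}b\in B$.

In both cases the left side lies in $P$. Its terms with $i\geq 1$ lie in
$P$ by induction. Hence so does its term with $i=0$, which is $x_pa_nb$.
\hfill$\Box$
\bigskip

We apply this to functions on $G$. The maps $f:G\to V$ form a vertex
algebra under the pointwise products $(f_nf')(g)=f(g)_nf'(g)$; it is the
direct product of finitely many copies of $V$. Let $A$ be the subalgebra
of constant maps. For a sub VOA $W$ of $V$, let $B$ consist of the maps
$g\mapsto gw$ with $w\in W$. This is also a subalgebra, because each $g$
is an automorphism. The space $P$ of Theorem 2 is now the set of maps of
the form
\begin{equation}\label{form}
g\mapsto \sum_{j=1}^r (a^j)_{n_j}(gw^j)
\qquad (a^j\in V,\ w^j\in W,\ n_j\in\Z).
\end{equation}

The interpolation formula says that $P$ contains every map that is
constant on the pointwise stabilizer of $W$ and zero elsewhere.

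\begin{thm}
Let $W$ be a sub VOA of $V$, and let $H$ be the subgroup of all elements
of $G$ that fix $W$ pointwise. For each $v\in V$ there are finitely many
$a^j\in V$, $w^j\in W$ and $n_j\in\Z$ such that, for all $g\in G$,
\begin{equation}\label{int}
\sum_j (a^j)_{n_j}(gw^j)=
\begin{cases}
v&\text{if } g\in H,\\
0&\text{if } g\notin H.
\end{cases}
\end{equation}
\end{thm}

{\it Proof.}
For a subset $S$ of $G\setminus H$, put
$$I(S)=\{f(e): f\in P,\ f(s)=0 \text{ for all } s\in S\}.$$
By Theorem 2 with $x\in A$, this subspace of $V$ is stable under all
$u_n$ with $u\in V$. Since $V$ is simple, $I(S)$ is $0$ or $V$.

We show that $I(S)=V$ by adding one point to $S$ at a time. First,
$I(\emptyset)=V$, because $P$ contains the constant maps
$g\mapsto u_{-1}(g\vac)=u$. Suppose that $I(S)=V$, and let
$t\in G\setminus H$. Choose $f\in P$ vanishing on $S$ with $f(e)=\vac$,
and choose $w\in W$ with $tw\neq w$. Define
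$$f'(g)=(gw)_{-1}f(g)-(tw)_{-1}f(g).$$
The map $g\mapsto gw$ belongs to $B$ and the constant map $g\mapsto tw$
belongs to $A$, so $f'\in P$ by Theorem 2. Moreover, $f'$ vanishes on
$S$ and at $t$, while
$$f'(e)=(w-tw)_{-1}\vac=w-tw\neq 0.$$
Thus $I(S\cup\{t\})$ is nonzero, and therefore equals $V$.

As $G$ is finite, we reach $I(G\setminus H)=V$. So some $f\in P$
vanishes outside $H$ and has $f(e)=v$. By (\ref{form}), every element of
$P$ is constant on $H$, and (\ref{int}) follows.
\hfill$\Box$
\bigskip

We can now deduce Theorem 1 by averaging (\ref{int}) in two ways.

{\it Surjectivity.}
Let $W$ be a sub VOA containing $V^G$, and let $H$ be as in Theorem 3,
so that $W\subseteq V^H$. Take $v\in V^H$. Apply $g^{-1}$ to (\ref{int})
and sum over $g\in G$. This gives
$$|H|\,v=\sum_j\Bigl(\sum_{g\in G}g^{-1}a^j\Bigr)_{n_j}w^j.$$
Each inner sum lies in $V^G\subseteq W$, and each $w^j$ lies in $W$.
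Hence $v\in W$, and so $W=V^H$.

{\it Injectivity.}
It suffices to show that a subgroup $K$ of $G$ is the full pointwise
stabilizer of $V^K$ in $G$. Apply Theorem 3 with $W=V$ and $v=\vac$.
Here $H=\{e\}$, since the action is faithful. Put
$u^j=\sum_{k\in K}kw^j\in V^K$. Replacing $g$ by $gk$ in (\ref{int}) and
summing over $k\in K$ gives
$$\sum_j (a^j)_{n_j}(gu^j)=
\begin{cases}
\vac&\text{if } g\in K,\\
0&\text{if } g\notin K.
\end{cases}$$
If $g$ fixes $V^K$ pointwise, the left side has the same value at $g$ as
at $e$, namely $\vac\neq 0$. Hence $g\in K$, and Theorem 1 is proved.
\hfill$\Box$
\bigskip

{\it Remark.}
The proof makes no use of the grading or of the conformal vector. With
``vertex subalgebra'' in place of ``sub VOA'', it applies to any nonzero
vertex algebra $V$ with no two-sided ideals other than $0$ and $V$, over
any field in which $|G|\neq 0$. One only has to add that $I(S)$ is a
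two-sided ideal. For $a,c\in A$ and $b\in B$, the case $m=0$ of
(\ref{jac}) expresses $(a_lb)_nc$ as a combination of the elements
$a_{l-i}b_{n+i}c$ and $b_{l+n-i}a_ic$. These lie in $P$ by Theorem 2,
since $c\in A\subseteq P$. So $f_nc\in P$ for all $f\in P$, which gives
$y_nu\in I(S)$ for all $y\in I(S)$ and $u\in V$. In particular, the
countability hypothesis in \cite[Theorem 5.6]{DRY} can be dropped.

\bigskip
\noindent
{\bf Acknowledgment} \\
Several of the ideas above are borrowed. Pointwise multiplication of
functions on $G$ is the central device of \cite{HMT}, and separation of
points is used in \cite{DM3}; in both papers the functions are complex
valued. Formula (\ref{int}) is modelled on the condition
$\sum_j x_j\,g(y_j)=\delta_{g,e}$ in the Galois theory of commutative
rings of Chase, Harrison and Rosenberg \cite{CHR}, where it is likewise
combined with the trace. The passage from $f$ to $f'$ is the classical
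elimination step of Dedekind and Artin. No novelty is claimed for
Theorem 2. Its case $x\in A$ is essentially
\cite[Proposition 4.1]{DM1}, found independently by Li, and the other
case is the parallel consequence of locality; compare
\cite[\S 4.5]{LL}. Averaging the operators $a_n$ over $G$ also occurs in
\cite[\S 5]{DRY}. The contribution of this note is to carry out the
elimination in the vertex algebra of $V$-valued functions, which makes
the duality theorem unnecessary. We have not found this argument in the
literature.

\end{document}
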